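# The resolution limit of hierarchical trees in financial markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many trading days are needed to read the taxonomy of a market from the returns of $n$ stocks, when the returns have heavy tails, persistent volatility and an ensemble distribution that changes shape from day to day. In a nonparametric class of such markets we associate a number $\Gamma$ with each cluster. We prove that, for large $n$, (i) no procedure recovers the cluster from $(1-\epsilon)\ln n/\Gamma$ days, (ii) the usual minimum spanning tree can fail with any $o(n)$ days, and (iii) an explicit procedure based on ensemble return distributions succeeds with $(1+\epsilon)\ln n/\Gamma$ days, without knowing the model. Below the threshold, the number of stocks it misplaces has the optimal exponent.

## 1 Introduction

Stock returns are complex in more than one sense. Bonanno, Lillo and Mantegna [1] distinguished three levels. A single time series has persistent volatility. The cross-correlations contain an economic taxonomy, which the minimum spanning tree (MST) reveals [2]. The ensemble return distribution changes shape on extreme days [3]. Their evidence is empirical, and it leaves open when the taxonomy can be trusted, a question that has remained a concern of the field [4].

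Marti et al. [5] proved that linkage methods with rank correlations recover a hierarchical block model from order $\ln n/\Delta^2$ independent days, where $\Delta$ is the contrast between correlations. They asked for sharper bounds and for the behavior of the critical length at weak correlation. Gray et al. [6] allow mixing and finitely many moments, with a number of days polynomial in $n$. Bunea et al. [7] found the optimal order, up to constants, for a flat partition and independent sub-Gaussian days.

Sharp constants are known for Gaussian mixtures [8–10], binary latent classes [11] and hierarchical random graphs [12]. The closest work is that of Dreveton et al. [13]. They bound the clustering error of any finite mixture from below through the Chernoff information. They attain the bound for Laplace mixtures and exponential families, given the family, the number of clusters and a good starting partition.

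Here we obtain the sharp constant for each cluster of the tree, with all three levels of complexity present. The return distributions are unknown and nonparametric, the days are dependent, and the stocks of a cluster may differ continuously from one another. Suppose that $T$ days are observed and $T/\ln n\to\tau\in(0,\infty)$. We show that the smallest achievable number $M$ of misplaced stocks is

$$
M=n^{1-\tau\Gamma+o(1)}\quad\text{if }\tau\Gamma<1,\qquad M=0\quad\text{if }\tau\Gamma>1. \tag{1}
$$

The main point is that one procedure, with no adjustable parameter, attains (1) in every market of the class.

Section 2 introduces the model and measures the information in a single time series. Section 3 proves the lower bound in (1) and shows that the MST can be exponentially far from it. Section 4 attains the bound by using ensemble distributions, and Section 5 discusses the scope of the results.

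## 2 First level of complexity: information in a time series

Our market has three independent ingredients:

(i) A *market state* $\omega=(\omega_t)$, which is any stationary ergodic process. It may contain market and sector factors, their volatilities and the nature of the trading day. Long memory is allowed.

(ii) A *type* $\theta_i$ for each stock, describing for example its sector, loadings and scale. Types are drawn independently from a law $\pi$ on a compact metric space $(\Theta,d)$.

(iii) A *private state* $h_i(t)$ for each stock, for example its own volatility. These are independent copies of a stationary finite Markov chain with positive transition probabilities.

Given these variables, the returns $R_i(t)$ are independent. They have strictly positive densities $f(x\mid\theta_i,\omega_t,h_i(t))$ with respect to a fixed $\sigma$-finite measure on the line. Only the returns are observed. We make two assumptions.

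**(H1)** There are $c>0$ and $D\ge1$ such that every ball of radius $y\le1$ has $\pi$-measure at least $cy^D$.

**(H2)** There is an integrable $\Lambda_t=\Lambda(\omega_t)$ such that, for all $\theta,\theta',h$, the densities $f=f(\cdot\mid\theta,\omega_t,h)$ and $f'=f(\cdot\mid\theta',\omega_t,h)$ satisfy

$$
\int|f-f'|\le\Lambda_t\,d(\theta,\theta'),\qquad -\ln\int\sqrt{ff'}\le\Lambda_t .
$$

With finitely many types, only the last inequality is a restriction. A continuous example is $R_i=\beta_i\cdot F(t)+v_i\,\sigma(t)h_i(t)\xi_i(t)$, with Student noise $\xi_i$, positive volatilities, and $(\beta_i,v_i)$ uniform on finitely many compact boxes. With the Euclidean metric one can take $\Lambda_t$ proportional to $1+|F(t)|/\sigma(t)$, provided this is integrable. Single-index models and nested factor models [14] have this linear form. The hypotheses also allow the skewness of $f$ to follow the market, as observed in [1,3].

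The model is fixed while $n$ and $T$ grow, and "with high probability" means with probability tending to one. We use the ergodic theorem in its vector form: time averages of an integrable function of $\omega$ with values in a separable Banach space converge almost surely in norm [15]. Applied to $\Lambda_t\mathbf 1\{\Lambda_t>K\}$ for each integer $K$, it gives almost surely

$$
\sum_{t\le T}\Lambda_t=O(T),\qquad \sum_{t\in J}\Lambda_t=o(T)\ \text{ whenever } J\subset[1,T],\ |J|=o(T). \tag{2}
$$

Choose $\kappa\ge1$ so that each transition probability of the private chain is within a factor $\kappa$ of the stationary probability of the arrival state. Let $P^I_\theta$ be the law, given $\omega$, of the returns of a stock of type $\theta$ during an interval $I$. For adjacent intervals,

$$
\kappa^{-1}P^I_\theta\otimes P^J_\theta\le P^{I\cup J}_\theta\le\kappa\,P^I_\theta\otimes P^J_\theta . \tag{3}
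$$

We also need a concentration bound. Take two stocks and $B$ consecutive blocks of days. Let $Y$ be a sum of $B$ terms bounded by $a$ in absolute value, each depending on the returns of the two stocks in its own block. Given $\omega$ and the types,

$$
\Pr(|Y-EY|\ge By)\le2\exp\left(-\frac{By^2}{8a^2\kappa^4}\right). \tag{4}
$$

Indeed, the joint private chain contracts total variation by a factor $1-\kappa^{-2}$ each day. If states and returns are revealed block by block, each step changes the conditional mean of $Y$ by at most $2a\sum_{j\ge0}(1-\kappa^{-2})^j=2a\kappa^2$. Azuma's inequality gives (4).

We now measure how well one time series distinguishes two types. To *round at resolution $r$* is to record which cell contains a return. The cells are the dyadic intervals of length $2^{-r}$ in $[-r,r)$ and the two remaining half-lines. The value $r=\infty$ means no rounding. For $0\le s\le1$ put

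$$
G^r_I(\theta,\theta',s)=-\ln\int (P^I_\theta)^s(P^I_{\theta'})^{1-s},
$$

where both laws are rounded at resolution $r$. By (H2) and the positivity of $f$, this function is continuous on $\Theta^2\times[0,1]$. It vanishes when $s=0$, $s=1$ or $\theta=\theta'$. It increases to $G_I^\infty$ as $r\to\infty$, by Jensen's inequality and martingale convergence. Moreover,

$$
0\le G^r_I\le2\sum_{t\in I}\Lambda_t,\qquad |G^r_{I\cup J}-G^r_I-G^r_J|\le\ln\kappa . \tag{5}
$$

The second bound follows from (3). For the first, $-\ln\int f^sf'^{1-s}$ is concave and nonnegative in $s$, so it is at most twice its value at $1/2$. Averaging over private states and rounding can only increase the integral.

**Lemma.** *There is a continuous deterministic function $\varphi$ such that, almost surely, $G^r_{[1,T]}/T\to\varphi$ uniformly on $\Theta^2\times[0,1]$ as $T,r\to\infty$. The value $r=\infty$ is allowed.*

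*Proof.* Fix $r$ and a length $j$. Cut $[1,T]$ into blocks of length $j$ with each of the $j$ possible offsets, apply (5), and average over the offsets. By (2),

$$
\Big|G^r_{[1,T]}-\frac1j\sum_{t=0}^{T-j}G^r_{(t,t+j]}\Big|\le\frac Tj\ln\kappa+o(T).
$$

Put $\varphi^r_j=EG^r_{[1,j]}/j$. The ergodic theorem in the space of continuous functions gives

$$
\limsup_{T\to\infty}\|G^r_{[1,T]}/T-\varphi_j^r\|_\infty\le\frac{\ln\kappa}{j}.
$$

Hence $\varphi_j^\infty$ is uniformly Cauchy in $j$, and we call its limit $\varphi$. By Dini's theorem, $\varphi_j^r\to\varphi_j^\infty$ uniformly as $r\to\infty$. Since $G^r\le G^{r'}\le G^\infty$ for $r'\ge r$, the claim follows by choosing first $j$ and then $r$ large. ∎

We define

$$
C(\theta,\theta')=\max_{0\le s\le1}\varphi(\theta,\theta',s). \tag{6}
$$

This is the Chernoff information [16] per trading day. It is continuous, symmetric and zero on the diagonal.

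In summary, despite heavy tails and memory, a time series separates two types at a well-defined rate $C$.

## 3 Second level of complexity: limits of the hierarchical tree

Let $u$ be a continuous symmetric dissimilarity on $\Theta$, and let $A\subset\Theta$ be nonempty, proper, open and closed. We call $A$ a *cluster for $u$* if there is a level $\lambda<\min_{A\times A^c}u$ with the following property: any two types of $A$, equal or not, are joined by a chain of one or more steps, each with $u\le\lambda$. These sets are the branches of the subdominant ultrametric of $u$.

Two choices of $u$ interest us. The choice $u=C$ gives *information clusters*. The choice $u=\sqrt{2(1-\rho)}$ gives the *correlation clusters* of [1,2], where $\rho(\theta,\theta')$ is the correlation between the daily returns of two distinct stocks of the given types. Only when we speak of correlation clusters do we add a third assumption.

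**(H3)** The variances are positive, and $\int_{|x|>K}x^2f(x\mid\theta,\omega_t,h)\le V_K(\omega_t)$ for all $\theta,h$, where $EV_K\to0$ as $K\to\infty$.

For a cluster of either kind we define the *gap*

$$
\Gamma=\min_{\theta\in A,\ \theta'\notin A}C(\theta,\theta'). \tag{7}
$$

The gap of an information cluster is positive by definition. The same holds for a correlation cluster. If $\theta\in A$ and $\theta'\notin A$, some type of $A$ has different correlations with $\theta$ and $\theta'$. Their one-day laws given $\omega$ therefore differ with positive probability. Count the days on which the return is more likely under $\theta$ than under $\theta'$. The two conditional means of this count differ by order $T$, so (4) gives an event $\mathcal E$ with $P_\theta(\mathcal E^c)$ and $P_{\theta'}(\mathcal E)$ exponentially small. Since $\int\sqrt{P_\theta P_{\theta'}}\le\sqrt{P_\theta(\mathcal E^c)}+\sqrt{P_{\theta'}(\mathcal E)}$, we get $C(\theta,\theta')>0$. Compactness gives $\Gamma>0$.

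Let $I_A=\{i:\theta_i\in A\}$. A procedure outputs a hierarchical tree of the stocks, which has at most $2n$ branches. Its error on $A$ is

$$
M=\min_{\text{branches }S}|S\,\triangle\,I_A| .
$$

Thus $M=0$ means that the cluster appears exactly in the tree. Our first result extends the testing bound of [13] to dependent days, continuous types and entire trees.

**Theorem 1.** *Let $T/\ln n\to\tau>0$ with $\tau\Gamma<1$, and let $\epsilon>0$. Every procedure, even one that knows the model and $\omega$, has $M\ge n^{1-\tau\Gamma-\epsilon}$ with high probability.*

*Proof.* Fix $\omega$ for which (2) and the Lemma hold. Write $P$ and $P'$ for the laws of two types on $[1,T]$. We first show that

$$
\int\min(P,P')\ge e^{-TC(\theta,\theta')-o(T)}. \tag{8}
$$

If $C(\theta,\theta')=0$, this follows from $\int\min(P,P')\ge\frac12(\int\sqrt{PP'})^2$.

Otherwise, cut $[1,T]$ into blocks of length $\lceil\sqrt T\rceil$, the last possibly shorter. By (3) we may replace $P$ and $P'$ by the products of their block laws, at the cost of a factor $e^{o(T)}$. Let $G_b(s)$ be the unrounded exponent of block $b$, and put $G=\sum_bG_b$. Then $G/T\to\varphi$ uniformly in $s$. Since $\varphi$ vanishes at the endpoints, the maximizer $s$ of $G$ eventually stays in some $[s_0,1-s_0]$ with $s_0>0$.

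Under the product law $e^{G(s)}P^sP'^{1-s}$, the variable $L=\ln(P/P')$ is a sum of independent block terms $L_b$, and its mean is $-G'(s)=0$. Also

$$
Ee^{s_0|L_b|}\le Ee^{(1-s)L_b}+Ee^{-sL_b}=2e^{G_b(s)},
$$

so $EL_b^2=O(1+G_b^2)$. By (2) and (5), $\sum_bG_b=O(T)$ and $\max_bG_b=o(T)$. Hence $EL^2=o(T^2)$. Jensen's inequality now gives

$$
\int\min(P,P')\ge e^{-G(s)}Ee^{-|L|}\ge e^{-G(s)-o(T)},
$$

which proves (8).

Next put $W=\int_AP_\theta\,d\pi$, $W'=\int_{A^c}P_\theta\,d\pi$ and $z_T=\int\min(W,W')$. Then

$$
z_T\ge\int_A\int_{A^c}\Big[\int\min(P_\theta,P_{\theta'})\Big]d\pi(\theta')\,d\pi(\theta).
$$

For any $\gamma>\Gamma$, the pairs in $A\times A^c$ with $C<\gamma$ form a nonempty open set, which has positive measure by (H1). Fatou's lemma and (8) give $e^{\gamma T}z_T\to\infty$.

Given $\omega$ and all returns, the events $i\in I_A$ are independent. Any set $S$ chosen from the data misplaces stock $i$ with conditional probability at least $\min(W,W')/(W+W')$, evaluated at the returns of $i$. Given $\omega$, these ratios are independent with mean $z_T$. Therefore

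$$
Ee^{-|S\triangle I_A|}\le\big(1-(1-e^{-1})z_T\big)^n\le e^{-0.6\,nz_T}.
$$

Markov's inequality and a sum over the branches give $\Pr(M\le nz_T/2)\le2ne^{-0.1\,nz_T}$. For $\gamma$ close to $\Gamma$, the quantity $nz_T\ge n^{1-\tau\gamma+o(1)}$ is at least a positive power of $n$, and the theorem follows. ∎

We now compare the procedure of [1,2], single linkage on the sample correlation matrix, with this bound. Consider two equally likely sectors $\theta_i\in\{1,2\}$ and

$$
R_i(t)=\sqrt\rho\,F_{\theta_i}(t)+\sqrt{1-\rho}\,\xi_i(t),\qquad0<\rho<1. \tag{9}
$$

All factors and noises are independent. The factors are standard Gaussian, and the noises are Student variables with $\alpha>2$ degrees of freedom, scaled to unit variance. Both sectors are correlation clusters. The obstacle will be spurious correlations caused by heavy tails; see [17,18] for related effects among independent series.

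**Theorem 2.** *In model (9), suppose $\liminf T/\ln n>0$ and $T=o(n^{2/(\alpha-1)})$. With high probability, neither sector is a branch of the tree obtained from the MST of the sample correlations $\hat\rho_{ij}$.*

*Proof.* Condition on the types. We may assume that both sectors have at least $n/3$ stocks. If a sector is a branch, each of its stocks has a partner whose correlation with it exceeds every correlation across the sectors. It therefore suffices to prove two statements:

(a) For some $\delta>0$, a given stock $i$ has $\max_{j\ne i}\hat\rho_{ij}<1-\delta$ with high probability.

(b) For every $\delta>0$, some pair across the sectors has $\hat\rho>1-\delta$ with high probability.

For (a), let $x$ and $y$ be the series of $i$ and $j$, centered and scaled to squared length $T$. Divide the days into $U=\lfloor T/3\rfloor$ triples. In each triple, let $x^*$ and $y^*$ be the projections orthogonal to $(1,1,1)$. The direction of $y^*$ depends only on the three raw returns of $j$.

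Call a triple usable if $|x^*|\ge a$ and its factors lie in $[-K,K]$. For small $a$ and large $K$, the law of large numbers makes at least $3U/4$ triples usable with high probability. If $\hat\rho_{ij}\ge1-\delta$, then $|x-y|^2\le2\delta T\le8\delta U$, so at most $U/4$ triples have $|x^*-y^*|^2>32\delta$. In at least $U/2$ usable triples, the angle between $x^*$ and $y^*$ is then at most $\arcsin(\sqrt{32\delta}/a)$.

Given the factors and the returns of $i$, these angle events are independent. Each has probability at most some $p(\delta)$ that tends to zero with $\delta$, because the three returns of $j$ have a bounded density and are tight uniformly over usable triples. Thus the conditional probability of $\hat\rho_{ij}\ge1-\delta$ is at most $2^Up(\delta)^{U/2}$. This is below $n^{-2}$ for small $\delta$, and summing over $j$ proves (a).

For (b), fix $H>2$. Say that stock $i$ jumps on day $t$ if $\xi_i(t)\ge H\sqrt T$ and $\sum_{t'\ne t}\xi_i(t')^2\le2T$. These events are disjoint in $t$. Each has probability at least a constant times $T^{-\alpha/2}$, by the Student tail and Markov's inequality. The number of jumping stocks in a sector is therefore binomial with mean at least of order $nT^{1-\alpha/2}\gg\sqrt T$.

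With high probability we can thus select $N$ jumping stocks in each sector, for some $\sqrt T\ll N\ll T$. Their jump days are independent and uniform. With high probability, those of the first sector occupy at least $N/2$ days. The second sector avoids all these days with probability at most $e^{-N^2/(2T)}\to0$.

So two stocks of different sectors jump on the same day. With high probability both factors have $\sum_tF(t)^2\le2T$. Each of the two series is then a spike on that day, of height at least $H\sqrt{(1-\rho)T}$, plus a vector of length at most $2\sqrt T$. After centering, the angle between them is $O(1/H)$. Taking $H$ large proves (b). ∎

In summary, no procedure can succeed before about $\ln n/\Gamma$ days. For the empirical tail exponent $\alpha=3$ [19], the usual MST needs at least order $n$ days, however strong the sectors are.

## 4 Third level of complexity: ensemble distributions and the optimal tree

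The changing shape of the return distribution prevents us from writing down a likelihood in advance. It can, however, be measured in each period from an ensemble of similar stocks.

Put $k=\lceil(\ln T)^{1/3}\rceil$. Round the returns at resolution $k$ and divide time into $B=\lfloor T/k\rfloor$ blocks of $k$ days, discarding the remainder. In each block a stock produces a *word* from an alphabet of size

$$
Q=(k2^{k+1}+2)^k,\qquad 2^{k^2}\le Q=T^{o(1)}.
$$

We call the first $T$ stocks *pilots*. The procedure has four steps, with ties broken arbitrarily.

(i) For two pilots, let $S_{lj}$ be the fraction of blocks in which their words agree. Put $\Delta_{lj}=\max_{m\ne l,j}|S_{lm}-S_{jm}|$, the maximum being over pilots. The *local ensemble* of $l$ consists of the $\lceil\sqrt T\rceil$ other pilots with the smallest $\Delta_{lj}$.

(ii) Let $\hat p_{lb}$ be the empirical distribution of the words of this ensemble in block $b$. Put $p_{lb}=(1-Q^{-1})\hat p_{lb}+Q^{-2}$ and $\Pi_l=\bigotimes_bp_{lb}$.

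(iii) Attach each pilot to itself. Attach every other stock to the pilot $l$ for which its word sequence has the largest probability under $\Pi_l$.

(iv) Build the single linkage tree of the pilots, and let each stock follow its pilot. For the *correlation tree*, use $\sqrt{2(1-\hat\rho)}$ computed from returns clipped to $[-k,k]$. For the *information tree*, use

$$
\hat C_{lm}=\max_{s\in\{0,1/k,\dots,1\}}\ -\frac1T\sum_b\ln\sum_xp_{lb}(x)^s\,p_{mb}(x)^{1-s}.
$$

The cost is $O(nT^2)+T^{3+o(1)}$ operations, nearly linear in $n$ when $T$ is logarithmic.

The comparison through third parties in (i), and its analysis in Step 1 below, follow the neighborhood smoothing of Zhang, Levina and Zhu [20]; see also [7,21]. Refining a rough estimate by likelihood is a standard idea [13,22]. What we add is that the local ensembles approximate the unknown laws on the scale of large deviations, which is needed to keep the sharp constant.

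**Theorem 3.** *Let $T\to\infty$ with $T\le n$, and let $\epsilon>0$. For every information cluster or correlation cluster, the corresponding tree satisfies*

$$
M\le ne^{-(\Gamma-\epsilon)T}
$$

*with high probability.*

Since $M$ is an integer, Theorems 1 and 3 together prove (1).

*Proof.* Fix $\omega$ outside the null sets of the ergodic theorems used. All error terms below are uniform over pilots and types.

*Step 1: the local ensembles are accurate.* For arrays indexed by block and word, put

$$
\langle v,w\rangle=\frac1B\sum_{b,x}v_b(x)w_b(x),\qquad\|v\|_1=\frac1B\sum_{b,x}|v_b(x)|\le\sqrt{Q\langle v,v\rangle}.
$$

Let $X_l$ be the indicator array of the words of $l$, so that $S_{lj}=\langle X_l,X_j\rangle$. Its conditional mean is $\mu_l=\mu(\theta_l)$, where $\mu(\theta)_b$ is the law of the word in block $b$. By (H2) and (2),

$$
\|\mu(\theta)-\mu(\theta')\|_1=O(k)\,d(\theta,\theta'). \tag{10}
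$$

Put $\eta=T^{-1/(3D)}$. The following two events hold with high probability.

(E1) Every type is within distance $2\eta$ of at least $\sqrt T+3$ pilots.

(E2) For all pilots $l\ne j$, both $|S_{lj}-\langle\mu_l,\mu_j\rangle|$ and $|\langle X_l-\mu_l,X_j-\mu_j\rangle|$ are at most $\eta$.

For (E1), (H1) gives a cover of $\Theta$ by $O(T^{1/3})$ balls of radius $\eta$. Each ball contains a binomial number of pilots with mean at least $cT^{2/3}$, and the binomial tail bound applies. Event (E2) follows from (4) with $a=2$, because $B\eta^2\ge T^{1/3}/(2k)$. We assume both events from now on.

By (10) and (E2), a pilot $j$ within $2\eta$ of $l$ has $\Delta_{lj}=O(k\eta)$. By (E1), the same bound holds for every $j$ in the local ensemble of $l$. For such a $j$, choose pilots $l',j'\notin\{l,j\}$ within $2\eta$ of $l$ and $j$, respectively. Then

$$
\langle\mu_l-\mu_j,\mu_l-\mu_j\rangle=\langle\mu_l-\mu_j,\mu_{l'}-\mu_{j'}\rangle+O(k\eta)\le2\Delta_{lj}+O(k\eta)=O(k\eta).
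$$

By (E2), the average of $X_j-\mu_j$ over *any* set of $\lceil\sqrt T\rceil$ pilots has squared norm at most $2/\sqrt T+\eta$. Hence $\|\hat p_l-\mu_l\|_1=O(\sqrt{Qk\eta})$. Using (10) and $Q=T^{o(1)}$, we obtain for large $T$

$$
\|\hat p_l-\mu(\theta)\|_1\le Q^{-3}\qquad\text{whenever }d(\theta,\theta_l)\le2\eta. \tag{11}
$$

*Step 2: the estimated laws dominate the true ones.* For such a $\theta$, let $\delta_b=\sum_x|\hat p_{lb}(x)-\mu(\theta)_b(x)|$. Since $p_{lb}\ge Q^{-2}$, every word satisfies

$$
\mu(\theta)_b(x)\le\hat p_{lb}(x)+\delta_b\le(1+2/Q+Q^2\delta_b)\,p_{lb}(x). \tag{12}
$$

By (11), the product of these factors over the blocks is at most $e^{3B/Q}$. Separating the blocks with (3) costs at most $\kappa^B$. Since $B=o(T)$,

$$
P_\theta(\mathbf x)\le e^{o(T)}\,\Pi_l(\mathbf x)\quad\text{for every word sequence }\mathbf x. \tag{13}
$$

*Step 3: $\hat C$ converges.* For pilots $l$ and $m$, put

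$$
g_b=-\ln\sum_x\mu_{lb}^s\,\mu_{mb}^{1-s},\qquad\hat g_b=-\ln\sum_xp_{lb}^s\,p_{mb}^{1-s}.
$$

The Lemma and (5) give $\sum_bg_b=T\varphi(\theta_l,\theta_m,s)+o(T)$. Inequality (12), applied to both pilots, gives $\sum_b\hat g_b\le\sum_bg_b+o(T)$, uniformly in $s$.

For the reverse inequality, call a block good if $\sum_{t\in b}\Lambda_t\le k^{3/2}$ and both pilots have $\delta_b\le1/Q$ at their own types. By (2), (11) and Markov's inequality, the fraction of other blocks is $O(k^{-1/2})$. By (2) and (5), those blocks contribute $o(T)$ to $\sum_bg_b$. Their contribution to $\sum_b\hat g_b$ is nonnegative.

In a good block, $\sum_x|p_{lb}-\mu_{lb}|\le3/Q$, and likewise for $m$. Fix $s_0>0$ and take $s\in[s_0,1-s_0]$. The inequality $|x^s-y^s|\le|x-y|^s$ and Hölder's inequality give

$$
e^{-\hat g_b}\le e^{-g_b}+2(3/Q)^{s_0}.
$$

Here $g_b\le2k^{3/2}$ while $Q\ge2^{k^2}$, so $\hat g_b\ge g_b-o(1)$. Thus $\sum_b\hat g_b\ge\sum_bg_b-o(T)$ on this range of $s$. Letting $s_0\to0$ and using the uniform continuity of $\varphi$, we conclude that

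$$
\max_{l,m}|\hat C_{lm}-C(\theta_l,\theta_m)|\to0. \tag{14}
$$

*Step 4: few stocks are attached across the boundary of $A$.* Condition on the pilots. Take another stock, of type $\theta$, and a pilot $l$ within $2\eta$ of $\theta$. The sets $A$ and $A^c$ are disjoint and compact, so $\theta$ and $\theta_l$ lie on the same side for large $T$.

Attachment to a pilot $m$ on the other side requires $\Pi_m(\mathbf x)\ge\Pi_l(\mathbf x)$. Given $\omega$, the stock is independent of the pilots. By (13) and (14), this event has probability at most

$$
e^{o(T)}\sum_{\mathbf x}\min\big(\Pi_l(\mathbf x),\Pi_m(\mathbf x)\big)\le e^{-T\hat C_{lm}+o(T)}\le e^{-T\Gamma+o(T)},
$$

where we used $\min(x,y)\le x^sy^{1-s}$. Sum over the $T$ pilots and the $n$ stocks, and apply Markov's inequality. With high probability, at most $ne^{-(\Gamma-\epsilon)T}$ stocks are attached to the wrong side.

*Step 5: the pilots in $A$ form a branch.* We claim that the dissimilarity used in (iv) converges to $u$ uniformly over distinct pilots. For $u=C$ this is (14).

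For correlations, apply (4) with one-day blocks and $a=k^2$. With high probability, all sample means, squares and cross-products of the clipped pilot returns are within $T^{-1/4}$ of their conditional expectations. With a fixed clipping level $K$, these expectations are time averages of bounded functions of $\omega_t$ that are continuous in the types. They converge uniformly by the ergodic theorem.

Replacing $K$ by any larger level, including infinity, changes a return by an amount whose time-averaged conditional mean square is at most $T^{-1}\sum_tV_K(\omega_t)\to EV_K$. By (H3) and the Cauchy–Schwarz inequality, the effect on the three moments vanishes uniformly as $K\to\infty$. The limiting moments are therefore continuous in the types, and the variances are bounded away from zero. This proves the claim.

Finally, let $\lambda$ be the level of $A$ and choose $\lambda<\lambda'<\min_{A\times A^c}u$. Join the types of two pilots of $A$ by a chain with steps $u\le\lambda$, and replace each intermediate type by a pilot within $2\eta$. By uniform continuity, every step between distinct pilots has estimated dissimilarity below $\lambda'$ for large $T$. Every pair across the boundary has estimated dissimilarity above $\lambda'$. So the pilots of $A$ form a branch, and Step 4 bounds its error. ∎

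The critical length is therefore $T^*=\ln n/\Gamma$. We evaluate it in three markets.

*A hierarchical block market.* Let $R_i=\sigma(t)\,[F_{\theta_i}(t)+\sqrt{1-\rho_1}\,\xi_i(t)]$, with finitely many sectors and standard Gaussian noise. The factors are centered, with variance $\rho_1$ and covariances $\rho_{ab}<\rho_1$. The volatility $\sigma>0$ is independent of them and square integrable, and it may have long memory. A Gaussian integral gives $\varphi=s(1-s)E(F_a-F_b)^2/[2(1-\rho_1)]$, so

$$
C(a,b)=\frac{\rho_1-\rho_{ab}}{4(1-\rho_1)},\qquad T^*=\frac{4(1-\rho_1)}{\rho_1-\rho_{\rm out}}\,\ln n ,
$$

where $\rho_{\rm out}$ is the largest correlation between the cluster and the rest of the market. Here information clusters and correlation clusters coincide. For two uncorrelated blocks with internal correlation $\rho$, the optimal length is $4(1-\rho)\ln n/\rho$, whereas the guarantee of [5] grows as $\rho^{-2}$. At constant volatility this special case agrees with the order in [7] and the Gaussian thresholds in [8,9].

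*A heavy-tailed market.* In model (9), symmetry places the maximum in (6) at $s=1/2$. With $f_0$ the density of the noise,

$$
\Gamma=E\,\psi\Big(\sqrt{\tfrac{\rho}{1-\rho}}\,(F_1-F_2)\Big),\qquad\psi(y)=-\ln\int\sqrt{f_0(x)f_0(x-y)}\,dx .
$$

The ratio $\psi(y)/y^2$ is bounded and tends to $\mathcal I/8$ as $y\to0$, where $\mathcal I=\alpha(\alpha+1)/[(\alpha-2)(\alpha+3)]$ is the Fisher information of $f_0$. Hence $\Gamma\sim\mathcal I\rho/4$ as $\rho\to0$. For $\alpha=3$ and weak correlation, about $2\ln n/\rho$ days suffice, half the Gaussian value. The tails that defeat the MST in Theorem 2 make the optimal procedure faster.

*A market whose sectors differ only on extreme days.* Let $R_i=F(t)+\xi_i(t)$, with $F$ of finite variance. The noise has a symmetric density $f_0$, with one exception. On the fraction $p>0$ of days on which $|F|$ exceeds a threshold, the noise of the second of two sectors has a skewed density $f_1$ in rallies and its mirror image in crashes. Both densities are positive, with zero mean and unit variance. All pairs of stocks then have the same correlation, and yet

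$$
\Gamma=p\,\max_s\Big[-\ln\int f_0^sf_1^{1-s}\Big]>0 .
$$

The information tree recovers two sectors that leave no trace in the correlation matrix.

In summary, local ensemble distributions contain what is needed to reach the limit of Theorem 1. At leading order, nothing is lost by not knowing the return distributions or the market state.

## 5 Discussion

The three levels of complexity of [1] are linked by one quantity. The first level defines an information rate per day. That rate fixes which branches of the second level can be resolved, namely those whose gap exceeds $\ln n/T$. The ensemble distributions of the third level resolve them. Compared with earlier guarantees for clustering time series [5–7], we obtain the exact constant. Compared with the sharp results for mixtures [8–11,13], we need neither a parametric family nor a finite set of types, and we allow dependence between days.

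The results have limits. They are asymptotic, they concern clusters that hold a fixed fraction of the stocks, and they do not decide the boundary case $\tau\Gamma=1$. Long memory is allowed in the market and sector variables, but not in the private states. Theorem 2 concerns the ordinary correlation coefficient used in [1]; rank correlations avoid its polynomial cost [5], although they remain subject to Theorem 1. Finally, the error terms of Theorem 3 decay slowly, and we have not tested the procedure on data. Finding the best block length, resolution and number of pilots for a market of realistic size remains open.
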